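# Power-type cancellation for the simplex Hilbert transform by partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof, about one page long, of the Durcik–Kovač–Thiele bound for the truncated simplex Hilbert transform. After one application of the Cauchy–Schwarz inequality, a partial fraction identity reduces the transform of degree $n$ to the same transform of degree $n-1$. The proof gives the constant $6$ in every degree.

## 1. Introduction

Fix $0<r<R$ and put
$$L=\log\frac Rr,\qquad \chi(t)=\mathbf 1_{\{r\le |t|\le R\}},\qquad K(t)=\frac{\chi(t)}{t},$$
with $K(0)=0$. Thus $K$ is odd and $\|K\|_1=2L$.

For a vector $x=(x_0,x_1,\dots)$, let $\sigma(x)$ be the sum of its coordinates, and let $x_{(i)}$ be $x$ with $x_i$ omitted. For $k\in L^1(\mathbb R)$ and a tuple $F=(F_0,\dots,F_n)$ of complex Schwartz functions on $\mathbb R^n$, define
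$$\Lambda_n(k;F)=\int_{\mathbb R^{n+1}}\prod_{i=0}^nF_i(x_{(i)})\;k(\sigma(x))\,dx .$$
The form $\Lambda_n(K;F)$ is the *truncated simplex Hilbert transform* of degree $n$.

**Theorem 1.** *For all $n\ge1$, all $0<r<R$ and all Schwartz functions $F_0,\dots,F_n$ on $\mathbb R^n$,*
$$|\Lambda_n(K;F)|\le 6\Big(\log\frac Rr\Big)^{1-2^{-n+1}}\|F_0\|_{2^n}\prod_{i=1}^n\|F_i\|_{2^{n-i+1}} .$$

With an unspecified constant depending on $n$ in place of $6$, this is the main theorem of Durcik, Kovač and Thiele [5].

### Previous results

Hölder's inequality gives the bound $2L$. Tao [9] obtained $o(L)$ for the multilinear Hilbert transform, using the arithmetic regularity lemma. Zorin-Kranich [11] obtained $o(L)$ for the simplex transform, using a Hilbert space regularity lemma and tree selection. A bound $O(L^{1/2})$ for $n=2$ follows from a square function estimate of Durcik, Kovač, Škreb and Thiele [4]. The power saving in every degree was proved in [5]. A related induction through auxiliary forms is used in [2] for the norm-variation of ergodic averages.

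For $n=2$, a recent preprint of OpenAI [8] gives a bound independent of $r$ and $R$ at the exponents $(3,3,3)$, using matrix energies and heat flow. For general $n$, the best earlier bound and the simplest earlier proof that I know are those of [5]; see also the account in [3].

The proof in [5] replaces $K$ by a superposition of Gaussian derivatives. It then inducts through two families of auxiliary forms, with up to $2^n$ functions and $n+1$ dilation parameters. The inductive step uses a telescoping identity on the Fourier side, the positivity of several of its terms, and the domination of a Gaussian derivative by dilated Gaussians. The base case is a separate estimate for a cubical form.

### What is new

We prove a direct recursion between the norms of the simplex transforms themselves:
$$C_n^2\le 4L\,C_{n-1}+36,\qquad C_0=0 .$$
The proof works with the sharp truncation throughout. It uses only the Cauchy–Schwarz and Hölder inequalities and the identity
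$$\frac1{ab}=\frac1{b-a}\Big(\frac1a-\frac1b\Big).\tag{1}$$
It needs no auxiliary forms, decomposition into scales, telescoping or Fourier transform. Even the $L^2$ bound for the Hilbert transform is not assumed: it is the first step of the recursion.

Section 2 contains the whole proof of Theorem 1. Section 3 gives two by-products: a better exponent for $n\ge3$ if [8] is taken as input, and an extension to Calderón–Zygmund kernels.

The individual ingredients have precedents. Identity (1) is the kernel form of Cotlar's identity for the Hilbert transform [1]. Expanding a square and applying (1) is a classical route to Hilbert's inequality, as in Montgomery and Vaughan [7]. Removing $F_n$ by Cauchy–Schwarz, at the cost of doubling a variable, is also a step in [5]. Induction on the degree by freezing a variable appears in [11], in the spirit of Walsh [10]. The new observation is that the factor $1/(b-a)$ in (1) depends only on the two copies of the doubled variable. Freezing both copies therefore gives back the original form, one degree lower.

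## 2. Proof of Theorem 1

Call $p=(p_0,\dots,p_n)$ a *Hölder tuple* if $1\le p_i<\infty$ and $\sum_i1/p_i=1$. We allow $n=0$. In that case $p=(1)$, the function $F_0$ is a scalar whose norms all equal $|F_0|$, and $\Lambda_0(k;F)=F_0\int k$.

For every Hölder tuple we have the trivial bound
$$|\Lambda_n(k;F)|\le\|k\|_1\prod_{i=0}^n\|F_i\|_{p_i}.\tag{2}$$
Indeed, substitute $x_0=s-x_1-\dots-x_n$. For fixed $s$, each map $(x_1,\dots,x_n)\mapsto x_{(i)}$ preserves Lebesgue measure. Apply Hölder's inequality in $x_1,\dots,x_n$ and integrate in $s$.

Let $C(p)$ be the least constant such that
$$|\Lambda_n(K;F)|\le C(p)\prod_{i=0}^n\|F_i\|_{p_i}\tag{3}$$
for all Schwartz tuples $F$. By (2), $C(p)\le 2L$. Translating $x_0$ shows that (3) also holds, with the same constant, for each translate $K_y=K(\cdot+y)$.

We first check that truncation changes (1) only by an error of bounded $L^1$ norm.

**Lemma 2.** *Define $E$ on $\mathbb R^2$ by*
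$$K(a)K(b)=K(b-a)\big(K(a)-K(b)\big)+E(a,b).\tag{4}$$
*Then $\|E\|_{L^1(\mathbb R^2)}\le36$.*

*Proof.* Put $(u,v,w)=(a,-b,b-a)$, so that $u+v+w=0$. Since $K$ is odd,
$$-E=K(u)K(v)+K(v)K(w)+K(w)K(u).$$
If $\chi(u)=\chi(v)=\chi(w)=1$, this equals $(u+v+w)/(uvw)=0$. The measure $da\,db$ is invariant under permutations of $u,v,w$, so
$$\|E\|_1\le3\iint|K(u)K(v)|\,\big(1-\chi(u+v)\big)\,du\,dv .$$
By symmetry, the last integral is four times its part over the region $r\le|u|\le v\le R$. In this region $u+v\ge0$, and the integrand vanishes except in two cases.

- If $u+v<r$, then $u<0$ and $|u|\le v<|u|+r$. This contributes at most $\int_r^\infty\frac1t\cdot\frac rt\,dt=1$.
- If $u+v>R$, then $u>0$, $v>R/2$ and $R-u<v\le R$. This contributes at most $\int_0^R\frac1u\cdot\frac{2u}R\,du=2$.

Hence $\|E\|_1\le3\cdot4\cdot(1+2)=36$. ∎

If $p=(p_0,\dots,p_{n-1})$ is a Hölder tuple, then so is
$$p^+=(2p_0,\dots,2p_{n-1},2).$$

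**Proposition 3.** *For every $n\ge1$ and every Hölder tuple $p=(p_0,\dots,p_{n-1})$,*
$$C(p^+)^2\le4L\,C(p)+36 .$$

*Proof.* Normalize $\|F_n\|_2=1$ and $\|F_i\|_{2p_i}=1$ for $i<n$. Write points of $\mathbb R^{n+1}$ as $(x,y)$, with $x=(x_0,\dots,x_{n-1})$. For $y,z\in\mathbb R$, let $G^{y,z}$ be the tuple of Schwartz functions on $\mathbb R^{n-1}$ given by
$$G_i^{y,z}=F_i(\cdot,y)\,\overline{F_i(\cdot,z)},\qquad 0\le i<n .$$
Remove $F_n(x)$ by Cauchy–Schwarz in $x$, and expand the square:
$$\begin{aligned}|\Lambda_n(K;F)|^2&\le\int_{\mathbb R^n}\Big|\int_{\mathbb R}\prod_{i<n}F_i(x_{(i)},y)\,K(\sigma(x)+y)\,dy\Big|^2dx\\&=\iint\Lambda_{n-1}(K_yK_z;G^{y,z})\,dy\,dz .\end{aligned}\tag{5}$$
Fubini's theorem applies because the $F_i$ are Schwartz and $K$ is bounded with compact support.

By (4) with $a=s+y$ and $b=s+z$,
$$K_y(s)K_z(s)=K(z-y)\big(K_y(s)-K_z(s)\big)+E(s+y,s+z).$$
The factor $K(z-y)$ does not depend on $s$. So, for fixed $y$ and $z$, we can apply (3) to the kernels $K_y$ and $K_z$, and (2) to the last term. This gives
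$$|\Lambda_{n-1}(K_yK_z;G^{y,z})|\le W(z-y)\prod_{i<n}\|G_i^{y,z}\|_{p_i},\tag{6}$$
where
$$W(h)=2C(p)\,|K(h)|+\int|E(a,a+h)|\,da .$$
By Lemma 2, $\|W\|_1\le4L\,C(p)+36$.

Put $f(y)=\prod_{i<n}\|F_i(\cdot,y)\|_{2p_i}$. By Cauchy–Schwarz, the product in (6) is at most $f(y)f(z)$. By Hölder's inequality in $y$, we have $\|f\|_2\le\prod_{i<n}\|F_i\|_{2p_i}=1$. Therefore (5) and (6) give
$$|\Lambda_n(K;F)|^2\le\iint W(z-y)\,\frac{f(y)^2+f(z)^2}{2}\,dy\,dz\le\|W\|_1 .\qquad∎$$

*Proof of Theorem 1.* Starting from $(1)$ and applying $p\mapsto p^+$ repeatedly produces the tuples
$$(1),\quad(2,2),\quad(4,4,2),\quad\dots,\quad(2^n,2^n,2^{n-1},\dots,2).$$
Let $C_0,C_1,C_2,\dots,C_n$ be their constants in (3). We must show that $C_n\le6L^{1-2^{1-n}}$ for $n\ge1$.

If $L\le3$, this follows from $C_n\le2L$. So let $L\ge3$. Since $\int K=0$, we have $C_0=0$, and Proposition 3 gives $C_1\le6$. For $n\ge2$ we have $36\le12L\le12L^{2-2^{2-n}}$. Hence, by Proposition 3 and induction,
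$$C_n^2\le24L^{2-2^{2-n}}+36\le36L^{2-2^{2-n}} .$$
Taking square roots completes the proof. ∎

## 3. Two by-products

Nothing in this section is needed for Theorem 1.

### 3.1. Improvements pass to higher degrees

Let $A\ge6$ and $0<\varepsilon\le1$. For every Hölder tuple $p$,
$$C(p)\le AL^{1-\varepsilon}\quad\Longrightarrow\quad C(p^+)\le AL^{1-\varepsilon/2}.\tag{7}$$
For $L\le3$ this follows from (2). For $L\ge3$, Proposition 3 gives $C(p^+)^2\le(4A+12)L^{2-\varepsilon}\le A^2L^{2-\varepsilon}$.

The scalar estimate stated in the introduction of the preprint [8] says that $C(3,3,3)$ is bounded by an absolute constant. We state it as a hypothesis to make the dependence explicit.

**Corollary 4.** *Suppose that $C(3,3,3)\le A$ for all $0<r<R$, where $A\ge6$. Then for every $n\ge2$,*
$$C(2^n,2^n,2^{n-1},\dots,2)\le A\,L^{1-3\cdot2^{-n}},$$
*and for every $n\ge3$,*
$$C(3\cdot2^{n-2},\,3\cdot2^{n-2},\,3\cdot2^{n-2},\,2^{n-2},\dots,2)\le A\,L^{1-2^{2-n}} .$$

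*Proof.* For the second bound, iterate (7) from $p=(3,3,3)$ with $\varepsilon=1$.

For the first, note that (2) holds for arbitrary $F_i\in L^{p_i}$, and also at the exponents $(\infty,\infty,1)$. In particular, the hypothesis extends by density to all of $L^3$. Multilinear Riesz–Thorin interpolation between $(3,3,3)$ and $(\infty,\infty,1)$ gives
$$C(4,4,2)\le A^{3/4}(2L)^{1/4}\le AL^{1/4}.$$
Now iterate (7) from $p=(4,4,2)$ with $\varepsilon=3/4$. ∎

### 3.2. Calderón–Zygmund kernels

It is remarked in [5], without proof, that the argument there could be modified for more general kernels. In our argument it suffices to replace (1) by an approximate identity.

**Theorem 5.** *Let $k\in C^1(\mathbb R\setminus\{0\})$ be real-valued, with*
$$|k(t)|\le|t|^{-1},\qquad|k'(t)|\le t^{-2},\qquad\sup_{0<\rho<\rho'}\Big|\int_{\rho\le|t|\le\rho'}k(t)\,dt\Big|\le1 .$$
*Then Theorem 1 holds for the kernel $k\chi$ in place of $K$, with another absolute constant in place of $6$.*

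*Proof.* By (2), we may assume $L\ge1$. Let $C^*(p)$ be the least constant for which (3) holds for all the kernels $k\mathbf 1_{\{r\le|t|\le\rho\}}$ with $\rho\le R$. It is classical that, under our hypotheses, the Fourier transforms of these kernels are bounded by an absolute constant [6, §5.4]. Hence $C^*(2,2)\le A$ for some absolute $A\ge9$.

Let $J$ be one of these kernels. For each $h$, so is $J^h=J\mathbf 1_{\{|t|\le|h|/2\}}$. In place of (4), define $E$ by
$$J(a)J(b)=J(h)J^h(a)+J(-h)J^h(b)+E(a,b),\qquad h=b-a .$$
Up to a null set, the plane splits into three regions.

- Where $|a|<|h|/2$, we have $E=J(a)\big(J(h+a)-J(h)\big)$. The total variation of $J$ on $\{|t|\ge|a|\}$, including its at most four jumps, is at most $6/|a|$. Hence $\int_{|h|>2|a|}|J(h+a)-J(h)|\,dh\le6$. This region contributes at most $6\|J\|_1$ to $\|E\|_1$.
- The region $|b|<|h|/2$ contributes at most $6\|J\|_1$, by symmetry.
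- Where $|a|,|b|>|h|/2$, we have $E=J(a)J(b)$ and $|a|/3\le|b|\le3|a|$. This contributes at most $(2\log9)\|J\|_1\le5\|J\|_1$.

Thus $\|E\|_1\le17\|J\|_1\le34L$. For fixed $y$ and $z$, the number $h=z-y$ is fixed. So the proof of Proposition 3 applies to $J$, with
$$W(h)=C^*(p)\big(|J(h)|+|J(-h)|\big)+\int|E(a,a+h)|\,da .$$
Taking the supremum over $J$ gives
$$C^*(p^+)^2\le4L\,C^*(p)+34L .$$
Since $L\ge1$ and $4A+34\le A^2$, implication (7) holds for $C^*$. Iterating it from $p=(2,2)$ with $\varepsilon=1$ proves the theorem. ∎
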